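\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\crn}{\mathrm{cr}}
\newcommand{\ocr}{\mathrm{ocr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Adjacent crossings matter on every surface of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every closed surface other than the sphere, we construct a graph whose independent crossing number, which ignores crossings of adjacent edges, is smaller than its crossing number, and even smaller than its odd crossing number. The difference can be arbitrarily large, although all the ignored crossings lie on a single edge. In the plane, we show that crossings of adjacent edges can be removed at no cost if they lie on a single edge or if the drawing is $x$-monotone. The general planar case remains open.
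\end{abstract}

%=====================================================================
\section{Introduction}

Adjacent edges never cross in a drawing with the minimum number of crossings, since otherwise we could exchange their initial parts. Tutte~\cite{Tu70} left such crossings out of his theory altogether, regarding them as ``trivial, and easily got rid of''. The exchange argument does not justify this view. It removes one crossing of adjacent edges, but it may turn many others into crossings of independent edges.

Pach and T\'oth~\cite{PT00} made the issue precise by defining versions of the crossing number that ignore adjacent edges. The \emph{crossing number} $\crn_S(G)$ is the minimum number of crossings in a drawing of a graph $G$ on a surface $S$. The \emph{independent crossing number} $\crn^-_S(G)$ is the minimum number of crossings between independent edges.

\begin{problem}[Do adjacent crossings matter?]
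\label{problem_main}
Given a surface $S$, is $\crn^-_S(G)=\crn_S(G)$ for every graph $G$?
\end{problem}

To our knowledge, Problem~\ref{problem_main} has not been decided for any surface; see Schaefer's survey~\cite{Sch26}. The known partial results are positive. By the strong Hanani--Tutte theorem, $\crn^-_S(G)=0$ implies $\crn_S(G)=0$ on the sphere~\cite{Ha34,Tu70}, the projective plane~\cite{PSSta09} and the torus~\cite{FPS21}. On the sphere the two numbers agree whenever $\crn^-_S(G)\le 2$~\cite{PSS10}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS26} recently showed that they also agree there for complete and complete bipartite graphs.

Adjacent crossings are known to matter when crossings are counted modulo $2$. The \emph{odd crossing number} $\ocr_S(G)$ is the minimum number of pairs of edges, adjacent or not, that cross an odd number of times. Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{FPSS12} showed that in the plane it can decrease when adjacent pairs are ignored. On surfaces, the following two theorems show the same phenomenon at the value zero.

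\begin{theorem}[The weak Hanani--Tutte theorem on surfaces~\cite{CN00,PSS09}]
\label{theorem_weak}
Let $\D$ be a drawing of a graph on a surface $S$ in which every two edges cross an even number of times. Then the graph can be embedded on $S$ with the embedding scheme of $\D$.
\end{theorem}

\begin{theorem}[Fulek and Kyn\v{c}l~\cite{FK19}]
Some graph that does not embed on the orientable surface of genus $4$ can be drawn on it so that every two independent edges cross an even number of times.
\end{theorem}

These separations do not answer Problem~\ref{problem_main}, because they let crossings of independent edges cancel in pairs. Fulek and Kyn\v{c}l~\cite{FK19} ask about the special case of Problem~\ref{problem_main} where $\crn^-_S(G)=0$.

%---------------------------------------------------------------------
\subsection{Our results}

Our main result answers Problem~\ref{problem_main} in the negative on every surface except the sphere.

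\begin{theorem}
\label{theorem_main}
Let $S$ be a surface other than the sphere and let $d$ be a positive integer. There are a bipartite graph $G$ and an integer $k<250000\,d^2$ with the following two properties.
\begin{enumerate}
\item[{\rm 1)}] The graph $G$ has a drawing on $S$ with exactly $k$ crossings of independent edges. In this drawing every two edges cross at most once, and all crossings of adjacent edges lie on a single edge.
\item[{\rm 2)}] In every drawing of $G$ on $S$, at least $k+d$ pairs of edges cross an odd number of times.
\end{enumerate}
In particular, $\crn^-_S(G)+d\le \ocr_S(G)\le \crn_S(G)$.
\end{theorem}

The pair crossing number and, on orientable surfaces, the algebraic crossing number lie between $\ocr_S$ and $\crn_S$, while their independent versions are at most $\crn^-_S$. So one graph shows that all four crossing numbers decrease when adjacent edges are ignored.

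No example of this kind exists on the sphere.

\begin{theorem}
\label{theorem_single}
Suppose that $G$ has a drawing in the plane with $k$ crossings of independent edges, in which all crossings of adjacent edges lie on a single edge. Then $G$ has a drawing in the plane with at most $k$ crossings in total.
\end{theorem}

Thus the sphere is the only surface on which the adjacent crossings of one edge can always be removed for free. By averaging the redrawing behind Theorem~\ref{theorem_single} over all edges, we also settle the monotone version of Problem~\ref{problem_main}. The corresponding statement for the monotone odd crossing number is false~\cite{FPSS12}.

\begin{theorem}
\label{theorem_monotone}
Suppose that $G$ has an $x$-monotone drawing with $k$ crossings of independent edges. Then $G$ has an $x$-monotone drawing with the same vertex positions and at most $k$ crossings in total.
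\end{theorem}

We do not settle Problem~\ref{problem_main} for general drawings in the plane. We also do not settle its special case $\crn^-_S(G)=0$, except for bipartite graphs, where the answer is positive (Theorem~\ref{theorem_bipartite}).

Section~\ref{section_counter} contains the proof of Theorem~\ref{theorem_main}, and Section~\ref{section_plane} the proofs of Theorems~\ref{theorem_single} and~\ref{theorem_monotone}. In Section~\ref{section_consequences} we obtain a separation by a constant factor on surfaces of growing genus. Section~\ref{section_questions} discusses the remaining cases.

%=====================================================================
\section{Notation}

A \emph{surface} is a compact connected $2$-manifold without boundary, orientable or not; see~\cite{MT01} for background. Graphs are simple. Two edges are \emph{adjacent} if they share a vertex, and \emph{independent} otherwise. In a \emph{drawing}, edges are simple piecewise linear curves that contain no vertices in their interiors. They meet only at common endpoints and at finitely many crossings, and no three of them pass through the same crossing. A drawing in the plane is \emph{$x$-monotone} if the vertices have distinct $x$-coordinates and every edge meets every vertical line at most once.

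Fix a local orientation at every vertex of a drawing. The \emph{embedding scheme} consists of the \emph{rotation} at each vertex, which is the cyclic order of its edges, and the \emph{signature} of each edge, which records whether the two local orientations agree along it.

We write $\crn(\D)$ for the number of crossings in a drawing $\D$, and $\ocr(\D)$ for the number of pairs of edges that cross an odd number of times. In a \emph{weighted graph}, every edge $f$ has a positive integer weight $w(f)$. A crossing or an odd pair formed by $f$ and $f'$ then contributes $w(f)w(f')$ to these counts. Weights are a standard tool in this area~\cite{DMS11,PSS08}, because they can be simulated by parallel paths.

\begin{observation}
\label{obs_weights}
Let $G$ be obtained from a weighted graph $H$ by replacing every edge $f$ with $w(f)$ internally disjoint paths. For every drawing $\D$ of $G$, the graph $H$ has a drawing $\E$ on the same surface with $\ocr(\E)\le\ocr(\D)$. The same holds with $\crn$ in place of $\ocr$.
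\end{observation}

\begin{proof}
For every edge $f$, choose one of its paths uniformly and independently at random. If two paths cross an odd number of times, then so do some two of their edges. Hence the expected weighted count is at most $\ocr(\D)$, respectively $\crn(\D)$. Self-crossings of a chosen path can be smoothed so that it remains a single curve. This does not affect its crossings with other paths.
\end{proof}

%=====================================================================
\section{Counterexample}
\label{section_counter}

In this section we prove Theorem~\ref{theorem_main}. We construct a weighted triangulation of $S$ that confines three additional edges $au$, $uv$ and $vb$ to a single polygon. The vertices $u$ and $v$ each appear twice on the boundary of the polygon. The edges $au$ and $vb$ are heavy, and they have only one way to avoid each other. The shortest route for $uv$ then crosses both of them. It meets $vb$ first on its way from $u$ to $v$; paths interlocking in this way also appear in the work of K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR15} on rooted minors.

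\begin{figure}
\begin{center}
\begin{tikzpicture}
\draw (0,0)--(5,0) (1,0)--(1,1) (4,0)--(4,1);
\draw[line width=2pt] (2,0)--(2,-1.4) (3,0)--(3,-1.4);
\foreach \x in {0,...,5} \fill (\x,0) circle (2pt);
\fill (1,1) circle (2pt) (4,1) circle (2pt) (2,-1.4) circle (2pt) (3,-1.4) circle (2pt);
\node[left] at (0,0) {$u_1$}; \node[right] at (5,0) {$v_1$};
\node[above] at (1,1) {$b$}; \node[above] at (4,1) {$a$};
\node[below] at (2,-1.4) {$v_2$}; \node[below] at (3,-1.4) {$u_2$};
\node[below] at (1,0) {$n_1$}; \node[above] at (2,0) {$n_2$};
\node[above] at (3,0) {$n_3$}; \node[below] at (4,0) {$n_4$};
\begin{scope}[xshift=9.5cm,yshift=-0.2cm]
\draw[gray] (0,0) circle (1.4);
\draw (180:1.4)--(0:1.4);
\draw[line width=2pt] (60:1.4)--(-60:1.4) (120:1.4)--(-120:1.4);
\foreach \t/\l in {180/u_1,120/b,60/a,0/v_1,-60/u_2,-120/v_2}
 {\fill (\t:1.4) circle (2pt); \node at (\t:1.75) {$\l$};}
\end{scope}
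\end{tikzpicture}
\end{center}
\caption{Left: the dual tree of $P$; thin branches have length $L$ and thick branches have length $3L+d$. Right: the three special edges in the drawing of Claim~\ref{claim_upper}.}
\label{figure_polygon}
\end{figure}

\paragraph{The polygon $P$.}
Take a path $u_1n_1n_2n_3n_4v_1$ in the plane. Attach leaves $b$ and $a$ from above to $n_1$ and $n_4$, respectively, and leaves $v_2$ and $u_2$ from below to $n_2$ and $n_3$, respectively; see Figure~\ref{figure_polygon}. Let $Y$ be the tree obtained by replacing each of the nine edges with a path of ten edges, called a \emph{branch}. Let $P$ be a convex polygon, triangulated by diagonals, whose dual tree is $Y$, and in which the diagonals of each branch form a zigzag.

Every leaf of $Y$ is a triangle with a vertex that belongs to no other triangle. We call this vertex a \emph{tip} and give it the name of the leaf. The tips appear on the boundary of $P$ in the cyclic order
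\[
u_1,\ b,\ a,\ v_1,\ u_2,\ v_2 .
\]
Every tip is separated from the other tips by five pairwise disjoint diagonals. Hence every path in $P$ joining two tips has at least four edges.

\paragraph{The triangulation $T$.}
Place $P$ in a small disc on $S$. Using one handle or one crosscap, join $u_1$ to $u_2$ and $v_1$ to $v_2$ by two disjoint arcs outside $P$. Contract these arcs to points $u$ and $v$. Since the tips are far apart, this creates no loops, multiple edges or new $3$-cycles.

Extend $P$ to a triangulation of $S$. Subdivide every edge not in $P$. In every face not in $P$, place a new vertex and join it to all vertices on the boundary of the face. The resulting triangulation $T$ has the following properties.
\begin{itemize}
\item[(T1)] Every $3$-cycle of $T$ bounds a face.
\item[(T2)] Every edge of $T$ joining two vertices of $P$ belongs to $P$.
\end{itemize}
Property (T2) is clear. For (T1), a $3$-cycle through a vertex placed inside a face is clearly facial. Every other $3$-cycle consists of edges that were not subdivided, and so it bounds a triangle of $P$.

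\paragraph{A construction of the graph $G$.}
Let
\[
W=2d+1,\qquad M=101(2W+1),\qquad L=10M,\qquad k=5L+2W(5L+d).
\]
Since $2d\le M\le 707d$, we have
\begin{equation}
\label{eq_M}
2(k+d)=(2W+1)(100M+2d)\le M^2<500000\,d^2 .
\end{equation}

In each of the two branches leading to $u_2$ and $v_2$, give one diagonal weight $3M+d$ and the other nine weight $3M$. Give all other diagonals of $P$ weight $M$. The remaining edges of $T$ get weight $k+d$, and we call them \emph{hard}. Every edge of $T$ has weight at least $M$.

For tips $x$ and $y$, let $\dist(x,y)$ be the total weight of the diagonals dual to the path between $x$ and $y$ in $Y$. From Figure~\ref{figure_polygon} we read
\begin{equation}
\label{eq_dist}
\begin{aligned}
&\dist(a,u_1)=\dist(b,v_1)=\dist(u_1,v_1)=5L,\\
&\dist(a,u_2)=\dist(b,v_2)=\dist(u_1,v_2)=\dist(u_2,v_1)=5L+d,\\
&\dist(u_2,v_2)=7L+2d .
\end{aligned}
\end{equation}

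Let $H$ be the weighted graph obtained from $T$ by adding three \emph{special} edges: $uv$ of weight $1$, and $au$ and $bv$ of weight $W$. By (T2), no triangle of $T$ contains both endpoints of a special edge.

Finally, let $G$ be obtained from $H$ by replacing every edge $f\ne uv$ with $w(f)$ internally disjoint paths. These paths have length $3$ if $f$ is incident with $v$, and length $2$ otherwise. The graph $G$ is simple and bipartite, with $v$ in one class and the other vertices of $H$ in the other class.

\begin{claim}
\label{claim_upper}
The graph $G$ satisfies condition {\rm 1)} of Theorem~\ref{theorem_main}.
\end{claim}

\begin{proof}
Start with the embedding of $T$, and draw the special edges as the chords $u_1v_1$, $au_2$ and $bv_2$ of $P$. The last two chords are disjoint, and each of them crosses the first one once. Replace every edge by a thin bundle of parallel paths. Put the inner vertices of the paths replacing $au$ and $bv$ close to $a$ and $b$, respectively, before the first crossing.

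The edge $uv$ now crosses $W$ edges incident with $u$ and $W$ edges incident with $v$. All the other crossings are between the three chords and the diagonals. They are crossings of independent edges, since no diagonal is incident with a tip. By~\eqref{eq_dist}, their number is $5L+2W(5L+d)=k$. No two edges cross more than once.
\end{proof}

\paragraph{Routings.}
A \emph{routing} assigns to the special edges $au$, $bv$ and $uv$ pairs of tips $au_i$, $bv_j$ and $u_pv_q$, where $i,j,p,q\in\{1,2\}$. Two such pairs \emph{alternate} if they consist of four distinct tips that alternate on the boundary of $P$. The \emph{cost} of the routing is
\[
W\,\dist(a,u_i)+W\,\dist(b,v_j)+\dist(u_p,v_q),
\]
plus $w(f)w(f')$ for every two special edges $f,f'$ whose pairs alternate.

\begin{claim}
\label{claim_routing}
Every routing has cost at least $k+d$.
\end{claim}

\begin{proof}
If $(i,j)\ne(2,2)$, then $au_i$ and $bv_j$ alternate. By~\eqref{eq_dist}, the cost is at least
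\[
5L(2W+1)+W^2=k+W(W-2d)=k+W>k+d .
\]
Let $(i,j)=(2,2)$. If $(p,q)\ne(1,1)$, then $\dist(u_p,v_q)\ge 5L+d$, and the cost is at least $k+d$. If $(p,q)=(1,1)$, then $u_1v_1$ alternates with both $au_2$ and $bv_2$, and the cost is $k+2W$.
\end{proof}

\paragraph{Parity lemma.}
To bound the odd crossing number, we need to control drawings in which the edges of $T$ cross each other evenly. We use the intersection form on $H_1(S;\mathbb{Z}_2)$, as Cairns and Nikolayevsky~\cite{CN00} did in their proof of Theorem~\ref{theorem_weak}.

\begin{lemma}
\label{lemma_parity}
Let $\E$ and $\E'$ be drawings of $H$ on $S$ with the same rotations at all vertices and the same signatures on the edges of $T$. Suppose that every two edges of $T$ cross an even number of times in $\E$, and that $T$ is embedded as a triangulation in $\E'$. For distinct edges $f,f'$, let $\delta(f,f')\in\mathbb{Z}_2$ be the parity of the total number of their crossings in $\E$ and $\E'$.
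\begin{enumerate}
\item[{\rm (a)}] If $f$ is a special edge and $z$ is the boundary of a face of $T$ in $\E'$, then $\sum_{t\in z}\delta(f,t)=0$.
\item[{\rm (b)}] If $\delta(f,t)=0$ for all special edges $f$ and all edges $t$ of $T$, then $\delta(f,f')=0$ for every two special edges $f,f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an element $z$ of the cycle space of $H$, let $[z]$ and $[z]'$ be its classes in $H_1(S;\mathbb{Z}_2)$ given by $\E$ and $\E'$. If $y$ and $z$ have no special edge in common, then
\begin{equation}
\label{eq_form}
[y]\cdot[z]+[y]'\cdot[z]'=\sum_{f\in y,\ f'\in z,\ f\ne f'}\delta(f,f').
\end{equation}
To see this, thicken the vertices to discs and the edges to bands, and represent $y$ and $z$ by closed curves in general position. Inside the discs and the common bands we can use the same picture for both drawings, because the rotations and the relevant signatures agree. Every other intersection comes from a crossing of an edge of $y$ with a different edge of $z$, and~\eqref{eq_form} follows.

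Let $Z$ be the cycle space of $T$. For $y,z\in Z$, the right side of~\eqref{eq_form} vanishes, so $[y]\cdot[z]=[y]'\cdot[z]'$. The classes $[z]'$ with $z\in Z$ span $H_1(S;\mathbb{Z}_2)$, and the intersection form is nondegenerate. Comparing ranks, we see that the classes $[z]$ span it as well. Consequently, $[z]=0$ if and only if $[z]'=0$, and the map $\sigma\colon[z]\mapsto[z]'$ is a well-defined automorphism of $H_1(S;\mathbb{Z}_2)$ that preserves the form.

For a special edge $f$, fix a cycle $y_f$ consisting of $f$ and a path in $T$. If $z$ bounds a face, then $[z]=[z]'=0$, and~\eqref{eq_form} for $y_f$ and $z$ gives (a).

Under the assumption of (b), equation~\eqref{eq_form} gives $[y_f]\cdot[z]=[y_f]'\cdot[z]'$ for all $z\in Z$. Hence $[y_f]'=\sigma[y_f]$. For $y=y_f$ and $z=y_{f'}$, the left side of~\eqref{eq_form} is then zero and the right side is $\delta(f,f')$.
\end{proof}

\paragraph{Every drawing of $G$ has at least $k+d$ odd pairs.}
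Suppose not. By Observation~\ref{obs_weights}, the graph $H$ has a drawing $\E$ on $S$ with $\ocr(\E)<k+d$. By~\eqref{eq_M}, every two edges of $T$ cross an even number of times in $\E$. Moreover, every special edge crosses every hard edge an even number of times.

By Theorem~\ref{theorem_weak}, $T$ has an embedding on $S$ with the embedding scheme induced by $\E$. We show that it has the same faces as the original triangulation. Let $m$ be the number of edges of $T$. By Euler's formula, at least $2m/3$ faces of the new embedding are discs. Each of them has length at least $3$, so there are exactly $2m/3$ faces and all are triangles. No $3$-cycle bounds two faces, and by (T1) there are only $2m/3$ such cycles. So the faces are the original ones, and we may identify the two embeddings.

Extend this embedding to a drawing $\E'$ of $H$ with the same rotations as in $\E$, drawing the special edges arbitrarily otherwise. Let $f$ be a special edge. The rotations determine the two triangles in which $f$ starts and ends, and these triangles are distinct. In $\E'$, the edge $f$ crosses the boundary of a triangle an odd number of times exactly for these two triangles. By Lemma~\ref{lemma_parity}(a), the same is true in $\E$.

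Let $O_f$ be the set of edges of $T$ that $f$ crosses an odd number of times in $\E$. It contains no hard edge, so it is dual to a subgraph of the tree $Y$. This subgraph has exactly two vertices of odd degree, namely the triangles in which $f$ starts and ends. Therefore both triangles belong to $P$, and $O_f$ is dual to the path between them. The only triangles of $P$ incident with $a$, $b$, $u$ or $v$ are the leaves of $Y$, so the ends of the special edges define a routing.

Now choose $\E'$ again, with the same rotations, so that every special edge $f$ runs inside $P$ and crosses exactly the diagonals in $O_f$, once each. If the pairs of tips of two special edges alternate, then these edges cross an odd number of times in $\E'$. By Lemma~\ref{lemma_parity}(b), they also do in $\E$. Hence $\ocr(\E)$ is at least the cost of the routing, which contradicts Claim~\ref{claim_routing}. This completes the proof of Theorem~\ref{theorem_main}.\qed

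%=====================================================================
\section{Redrawings in the plane}
\label{section_plane}

We regard the plane as a part of the sphere. Let $e=uv$ be an edge in a drawing and let $f$ be an edge adjacent to $e$. Traverse $f$ towards its common endpoint with $e$. The \emph{level} starts at $0$, increases by $1$ whenever $f$ crosses $e$ from left to right, and decreases by $1$ whenever it crosses from right to left. An \emph{excursion} is the closure of a maximal arc of $f$ of nonzero level. It begins at a crossing with $e$, and ends at another such crossing or at the common endpoint. Let $f^e$ be the curve obtained from $f$ by replacing every excursion with the part of $e$ that has the same endpoints. The curve $f^e$ may traverse a part of $e$ several times, and we count its crossings with multiplicity.

The proof of the next lemma retracts a covering space onto one sheet. This is a familiar device in the study of shortest curves on surfaces; see, for example,~\cite{CE10}.

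\begin{lemma}
\label{lemma_clear}
Let $e$ be an edge in a drawing in the plane and let $N$ be a set of edges adjacent to $e$. The edges of $N$ can be redrawn so that
\begin{enumerate}
\item[{\rm (i)}] none of them crosses $e$,
\item[{\rm (ii)}] no two of them cross more times than before, and
\item[{\rm (iii)}] every $f\in N$ crosses every edge $t\notin N\cup\{e\}$ as many times as $f^e$ crosses $t$.
\end{enumerate}
If the original drawing is $x$-monotone, then the new drawing can be chosen $x$-monotone.
\end{lemma}

\begin{proof}
Take a thin lens along each side of $e$, with corners at $u$ and $v$. The other edges meet the lenses only in short arcs near their crossings with $e$. An excursion of positive level starts from the left side of $e$, and unless it ends at $u$ or $v$, it returns to the left side. Replace it with an arc in the left lens running along $e$. Treat excursions of negative level in the same way, using the right lens. We can draw these arcs like flattened semicircles, so that two arcs in the same lens cross once if their endpoints alternate along $e$, and do not cross otherwise. This gives (i) and (iii).

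We claim that two positive excursions with alternating endpoints cross in the original drawing. In the universal cover of the sphere without $u$ and $v$, the lifts of $e$ separate sheets indexed by the integers. Lift every edge of $N$ so that it starts in sheet $0$. The index of the current sheet is then its level. All positive excursions lie in the sheets $1,\dots,n$, for some $n$. With $u$ and $v$ added, these sheets form a closed disc. The endpoints of the excursions lie on one lift of $e$, which is an arc of the boundary of this disc. The claim follows, and negative excursions are symmetric.

Hence every crossing inside a lens between two new arcs can be charged to a deleted crossing of the two corresponding excursions. This proves (ii), and shows that the new edges are simple curves. In an $x$-monotone drawing, the part of $e$ replacing an excursion spans the same interval of $x$-coordinates as the excursion, so the new arcs can be drawn $x$-monotone.
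\end{proof}

%---------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{theorem_single}}

Let $e$ be the edge containing all crossings of adjacent edges. Let $N$ be the set of all edges adjacent to $e$, and let $R$ be the set of edges independent of $e$. Redraw $e$ so that it has as few crossings with $R$ as possible. There are still at most $k$ crossings other than those between $e$ and $N$.

Every excursion of an edge of $N$ has at least as many crossings with $R$ as the part of $e$ with the same endpoints. Otherwise, rerouting $e$ along the excursion and erasing loops would contradict the choice of $e$. Thus $f^e$ has at most as many crossings with $R$ as $f$ has, for every $f\in N$. Lemma~\ref{lemma_clear} now removes all crossings between $e$ and $N$ without increasing the number of the other crossings.\qed

%---------------------------------------------------------------------
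\subsection{Proof of Theorem~\ref{theorem_monotone}}

The crossings of two adjacent edges $e$ and $f$ cut them into arcs. We call the pair \emph{balanced} if $f^e$ and $e^f$ together traverse each of these arcs at most once. For a set $A$ of edges, let $\crn_A(\D)$ be the number of crossings in $\D$, not counting crossings of two adjacent edges that both belong to $A$. For $e\in A$, let $N(e)$ be the set of edges of $A$ adjacent to $e$. Let $\D_e$ be the drawing obtained by applying Lemma~\ref{lemma_clear} to $e$ and $N(e)$.

\begin{lemma}
\label{lemma_average}
If $A\neq\emptyset$ and all adjacent pairs in $A$ are balanced in $\D$, then some $e\in A$ satisfies $\crn_{A\setminus\{e\}}(\D_e)\le\crn_A(\D)$.
\end{lemma}

\begin{proof}
For adjacent edges $e,f\in A$ and a curve $\gamma$, let $\ell_{ef}(\gamma)$ be the number of crossings of $\gamma$ with the edges outside $N(e)\cup N(f)$. Note that $\ell_{ef}=\ell_{fe}$.

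In $\D_e$, the edge $e$ does not cross $N(e)$, and no two edges of $N(e)$ cross more times than in $\D$. An edge $f\in N(e)$ may get new crossings with the edges of $N(f)\setminus\{e\}$, but these are not counted. Therefore
\[
\crn_{A\setminus\{e\}}(\D_e)-\crn_A(\D)\le\sum_{f\in N(e)}\bigl(\ell_{ef}(f^e)-\ell_{ef}(f)\bigr).
\]
Sum these inequalities over all $e\in A$. An adjacent pair $\{e,f\}$ contributes
\[
\ell_{ef}(f^e)+\ell_{ef}(e^f)-\ell_{ef}(f)-\ell_{ef}(e)
\]
to the right side. This is at most $0$, since the pair is balanced. So the left side is at most $0$ for some $e$.
\end{proof}

In an $x$-monotone drawing, two adjacent edges $e$ and $f$ meet their crossings in the same order on the way to their common endpoint. After each crossing, the level of $e$ with respect to $f$ and the level of $f$ with respect to $e$ have the same absolute value. Hence the excursions of the two edges have the same endpoints, and $f^e$ and $e^f$ arise by exchanging them. So every adjacent pair is balanced.

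Start with $A=E(G)$, for which $\crn_A(\D)=k$, and apply Lemma~\ref{lemma_average} repeatedly. The drawing remains $x$-monotone and the vertices do not move. When $A$ becomes empty, the drawing has at most $k$ crossings.\qed

%=====================================================================
\section{Consequences}
\label{section_consequences}

By using one polygon for every handle or crosscap, we separate the two crossing numbers by a constant factor.

\begin{corollary}
\label{cor_factor}
There is an absolute constant $k$ such that for every orientable or nonorientable surface $S$ of genus $g\ge1$, some graph $G$ satisfies $\crn^-_S(G)\le gk$ and $\crn_S(G)\ge g(k+1)$.
\end{corollary}

\begin{proof}
Repeat the construction of Section~\ref{section_counter} with $d=1$ and with $g$ disjoint copies of $P$, each having its own three special edges. Property (T2) now holds for the union of the copies, so no triangle of $T$ meets two of them. The proof of Claim~\ref{claim_upper} gives $\crn^-_S(G)\le gk$. By Observation~\ref{obs_weights}, it remains to show that $\crn(\E)\ge g(k+1)$ for every drawing $\E$ of the weighted graph $H$.

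For every crossing of two edges of $T$, put one of the two edges into a set $X$. These crossings contribute at least $M^2|X|$ to $\crn(\E)$, and $T-X$ is embedded. Let $F$ be the number of faces of the original triangulation. By Euler's formula, at least $F-|X|$ faces of $T-X$ are discs. Since $S$ is not the sphere, each of them has length at least $3$, and no two are bounded by the same $3$-cycle. The total length of all faces is $3F-2|X|$. If $t$ of the discs are triangles, then
\[
3t+4(F-|X|-t)\le 3F-2|X|,
\]
and so $t\ge F-2|X|$. By (T1), at most $2|X|$ triangles of $T$ fail to bound a face.

Call a copy of $P$ \emph{intact} if every triangle of $T$ that meets it bounds a face. At least $g-2|X|$ copies are intact. If a special edge of an intact copy crosses a hard edge, this crossing contributes at least $k+1$. Otherwise all three special edges of the copy run inside it, because an edge starting in a triangle outside the copy could not leave that triangle. They define a routing, and by Claim~\ref{claim_routing} their crossings with the diagonals and with each other contribute at least $k+1$. By~\eqref{eq_M},
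\[
\crn(\E)\ge M^2|X|+(g-2|X|)(k+1)\ge g(k+1).\qedhere
\]
\end{proof}

%=====================================================================
\section{Related questions and open problems}
\label{section_questions}

The sphere is now the only surface for which Problem~\ref{problem_main} is open.

\begin{problem}
Does every graph drawn in the plane with $k$ crossings of independent edges have a drawing in the plane with at most $k$ crossings in total?
\end{problem}

By Lemma~\ref{lemma_average}, the only obstacle to a proof is the presence of unbalanced pairs. Two adjacent edges that cross three times, in opposite orders and with alternating directions, form such a pair. We do not know how to remove unbalanced pairs, or how to prevent Lemma~\ref{lemma_clear} from creating them.

In Theorem~\ref{theorem_main} the number $k$ does not depend on the surface, but it is positive. The question of Fulek and Kyn\v{c}l therefore remains open.

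\begin{problem}[{\cite{FK19}}]
\label{problem_zero}
Does $\crn^-_S(G)=0$ imply $\crn_S(G)=0$ for every surface $S$?
\end{problem}

For bipartite graphs the answer is positive, so Theorem~\ref{theorem_main} cannot hold with $k=0$. This is a consequence of a statement about minors that Biswal, Lee and Rao~\cite{BLR10} give for bipartite graphs of minimum degree two. We claim no novelty for that statement, and we recall the idea of proving it by matroid union from a source that we cannot identify. We include a complete proof.

\begin{theorem}
\label{theorem_bipartite}
If a bipartite graph $G$ has a drawing on a surface $S$ in which only adjacent edges cross, then $G$ has an embedding on $S$.
\end{theorem}

\begin{proof}
A \emph{scheme} is a graph $\Gamma$ embedded on $S$, with $V(G)\subseteq V(\Gamma)$, whose vertices are colored by the vertices of $G$ as follows. Every $p\in V(G)$ has color $p$, and for every edge $pq$ of $G$ there is a path $Q_{pq}$ in $\Gamma$ from $p$ to $q$ that uses only the colors $p$ and $q$. The given drawing becomes a scheme if we turn every crossing into a vertex colored by the common endpoint of the two edges.

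Choose a scheme with the fewest vertices. No edge of $\Gamma$ joins two vertices of the same color, since we could contract it. Let $A$ and $B$ be the two classes of $G$. Let $X_A$ and $X_B$ be the sets of vertices in $V(\Gamma)\setminus V(G)$ with colors in $A$ and in $B$, respectively. If both are empty, then $\Gamma$ contains $G$ and we are done. So we may assume that $|X_B|\ge|X_A|$ and $X_B\ne\emptyset$.

For $p\in A$, define a multigraph on the vertices of color $p$ with edge set $X_B$. If $x\in X_B$ has color $q$ and lies on $Q_{pq}$, then $x$ joins its two neighbors on this path. Otherwise $x$ is a loop. Let $r_p$ be the rank function of the graphic matroid of this multigraph. We have $\sum_p r_p(X_B)\le|X_A|\le|X_B|$. Let $Z\subseteq X_B$ be a minimal nonempty set with $\sum_p r_p(Z)\le|Z|$.

By the matroid union theorem~\cite[Chapter 42]{Schr03}, the maximum total size of pairwise disjoint sets $I_p\subseteq Z$, each independent in the matroid of $p$, is
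\[
\min_{Z'\subseteq Z}\Bigl(|Z\setminus Z'|+\sum_{p\in A}r_p(Z')\Bigr).
\]
By the choice of $Z$, this minimum equals $\sum_p r_p(Z)$. Hence we can choose the sets so that every $I_p$ spans $Z$ in its matroid.

Give the vertices of $I_p$ color $p$, and delete the remaining vertices of $Z$. If $x\in Z$ lies on $Q_{pq}$, then its two neighbors on this path are now joined by a path of color $p$. So we still have a scheme. It has fewer vertices, or it has an edge joining two vertices of the same color, a contradiction in either case.
\end{proof}

This proof finds $G$ as a rooted minor of the scheme. For non-bipartite graphs such a minor need not exist~\cite{KPR15}, so a full solution of Problem~\ref{problem_zero} will require a different argument.

%=====================================================================
\end{document}
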